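\documentclass[aps,prl,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\vec\nabla\times}

\begin{document}

\title{Sharp stability of the magnetic axion vortex\\ and the survival of QCD axion dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the magnetic axion vortex is stable, keeping all fluctuations of both the axion and the photon. In a long conducting cylinder of radius $\rho_c$ the threshold is $g_{a\gamma}|\dot a|\rho_c\simeq3.11$, whatever the flux. Below it the vortex of a massless axion is the ground state at fixed flux and Peccei-Quinn charge, and it is stable against disturbances of any size. Above it, and in infinite space, the vortex is unstable, and the axion back reaction cannot remove the instability. We also show, to all orders in axion-photon mixing, that a galactic vortex does not bind cold axions and converts less than $10^{-43}$ of their energy into photons in the age of the universe. The limit $g_{a\gamma}<10^{-17}\,{\rm GeV}^{-1}$ inferred from the vortex therefore does not hold.
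\end{abstract}

\maketitle

\section{Introduction}

The QCD axion, which arises in the Peccei-Quinn (PQ) solution of the strong CP problem~\cite{PQ}, is a leading candidate for dark matter. Most searches for it use its coupling to photons, $g\equiv g_{a\gamma}$~\cite{Sikivie}. A strong astrophysical limit on this coupling would remove much of the parameter space at which these searches are aimed.

When the axion field moves with constant velocity, a magnetic field induces a current $m\vec B$, with $m=g\dot a$. This current destabilizes long electromagnetic waves~\cite{CFJ}, but it also supports static force-free fields~\cite{Khaidukov}. Hong and Lonsdale~\cite{HL} studied the cylindrical one, which they called the magnetic axion vortex. They argued that it is stable for a radial cutoff $\rho_c\gg1/|m|$, that it binds axions below their mass $m_a$, and that the bound axions decay at a rate $\frac{\pi}{2}gB_c$, where $B_c$ is the field on the axis. For galactic fields this gave $g<10^{-17}\,{\rm GeV}^{-1}$, or $m_a<10^{-9}\,$eV for the QCD axion. Their stability analysis is linear and does not include independent fluctuations of the photon.

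In this paper we treat the coupled axion-photon system and settle the three questions.
\begin{enumerate}
\item For $|m|\rho_c<x_*\simeq3.11$ the vortex is stable in the full nonlinear theory, with the explicit bound~(\ref{nonlinear}). For $|m|\rho_c>x_*$ it has growing modes at every flux and axion mass. We count these modes and bound their rates on both sides, Eq.~(\ref{twosided}).
\item A weak, slowly varying magnetic field does not bind cold axions, Eq.~(\ref{nobound}).
\item The secular rate of conversion into photons is at most $4gB_c\,(40gB_c/m_a)^{2N}$ with $N=\lfloor m_a/(10|m|)\rfloor$, Eq.~(\ref{conversion}). In a galaxy $N\sim10^{18}$.
\end{enumerate}
The stability claim of Ref.~\cite{HL} is thus strengthened in one range of radii and refuted outside it, and the limit on $g$ is removed.

Several ingredients come from earlier work. The number $x_*$, and the minimization of magnetic energy at fixed helicity, belong to the Woltjer-Taylor theory of relaxed plasmas~\cite{Woltjer,Taylor,Reiman}. Abe~\cite{Abe} proved the stability of Taylor states in magnetohydrodynamics. Fixing the anomalous axion charge is known to select force-free fields as stationary points; see Ref.~\cite{AMK} for the non-Abelian case. Our mode count follows the idea of the plasma energy principle~\cite{BFKK} and of the index theory of Lin and Zeng~\cite{LZ}. Finally, at lowest order in $g$, the conversion of cold axions is known to require magnetic structure on the scale $1/m_a$~\cite{Sikivie83,KQ,Sigl}. What is added here is the exact stability criterion with a dynamical axion, and bounds on binding and conversion that hold to all orders and at all times.

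\section{Axion electrodynamics}

We follow the conventions of Ref.~\cite{HL}, take $g>0$, and, as in that work, leave out charged matter. The equations of motion are
\begin{equation}
\dot{\vec E}=\curl\vec B+g\dot a\vec B+g\vec\nabla a\times\vec E,\qquad
\dot{\vec B}=-\curl\vec E,\qquad
\ddot a-\nabla^2a+V'(a)=-g\vec E\cdot\vec B,
\label{eom}
\end{equation}
with the constraints $\vec\nabla\cdot\vec B=0$ and $\vec\nabla\cdot\vec E=g\vec\nabla a\cdot\vec B$. We realize the radial cutoff as a conducting wall that reflects axions,
\begin{equation}
\hat n\times\vec E=0,\qquad \hat n\cdot\vec B=0,\qquad \partial_na=0\qquad{\rm at}\ \rho=\rho_c .
\label{wall}
\end{equation}
The fields have period $L$ along the axis, and the volume is ${\cal V}=\pi\rho_c^2L$. Infinite space is treated separately below. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm.

The axial flux $\Phi$ is conserved. The uniform field $\vec B_u=\hat z\,\Phi/(\pi\rho_c^2)$ carries all of it, so we may write $\vec B=\vec B_u+\curl\vec A$ with $\hat n\times\vec A=0$ on the wall~\cite{ABDG} and $\dot{\vec A}=-\vec E$. The energy, without the potential, and the PQ charge are
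\begin{equation}
{\cal E}=\frac12\int d^3x\,\big[\dot a^2+(\vec\nabla a)^2+\vec E^2+\vec B^2\big],\qquad
Q=\int d^3x\,\Big[\dot a-g\vec A\cdot\big(\vec B_u+\tfrac12\curl\vec A\big)\Big].
\end{equation}
Integration by parts leaves no wall terms. In particular $\frac{d}{dt}\int\vec A\cdot(\vec B_u+\frac12\curl\vec A)=-\int\vec E\cdot\vec B$, and Eq.~(\ref{eom}) gives
\begin{equation}
\dot{\cal E}=-\int d^3x\;\dot a\,V'(a),\qquad \dot Q=-\int d^3x\;V'(a).
\label{balance}
\end{equation}

\section{Vortex solution}

For $V=0$, Eq.~(\ref{eom}) is solved exactly by $a=vt$, $\vec E=0$ and any field with $\curl\vec B_0=-m\vec B_0$, where $m=gv$. The vortex of Ref.~\cite{HL} is the Lundquist field~\cite{Lundquist}
\begin{equation}
\vec B_0=B_c\big[J_0(|m|\rho)\,\hat z-{\rm sgn}(m)\,J_1(|m|\rho)\,\hat\varphi\big],\qquad
\Phi=2\pi\rho_c^2B_c\,\frac{J_1(x_c)}{x_c},
\label{vortex}
\end{equation}
with $x_c=|m|\rho_c$ and $|\vec B_0|\le B_c$. Flux alone cannot protect it, since the uniform field has the same flux and less energy. We therefore use $Q$ as well.

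Take any configuration with the same flux, and write $a=vt+\phi$ and $\vec B=\vec B_0+\vec b$. Here $\vec b=\curl\vec\alpha$, and $\vec\alpha$ is the change in $\vec A$. Let ${\cal E}_0$ and $Q_0$ be the values in the vortex. In ${\cal E}-vQ$ the terms linear in the deviation add up to $\int\vec\alpha\cdot(\curl\vec B_0+m\vec B_0)=0$. Both ${\cal E}$ and $Q$ are at most quadratic in the fields, so with no approximation
\begin{equation}
F\equiv{\cal E}-{\cal E}_0-v(Q-Q_0)=\frac12\int d^3x\,\big[\dot\phi^2+(\vec\nabla\phi)^2+\vec E^2+\vec b^{\,2}+m\,\vec\alpha\cdot\vec b\,\big].
\label{F}
\end{equation}

To control the last term we use two known facts. First, the divergence-free fields that are tangent to the wall and have zero flux possess an orthogonal basis of eigenfields, $\curl\vec b_\lambda=\lambda\vec b_\lambda$, with discrete real $\lambda\ne0$~\cite{YG}. Expanding $\vec b=\sum\vec b_\lambda$ and integrating by parts gives
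\begin{equation}
\int d^3x\;\vec\alpha\cdot\vec b=\sum_\lambda\frac{\|\vec b_\lambda\|^2}{\lambda}.
\label{helicity}
\end{equation}
Second, in the cylinder these eigenfields have $b_z\propto J_l(q\rho)e^{i(l\varphi+kz)}$ with $q^2=\lambda^2-k^2$. The eigenvalues solve $kq\rho_cJ_l'(q\rho_c)+l\lambda J_l(q\rho_c)=0$, or $J_1(\lambda\rho_c)=0$ if $l=k=0$. Their least modulus over all $l$ and real $k$ is~\cite{Taylor,Reiman}
\begin{equation}
\min|\lambda|\,\rho_c=x_*\simeq3.11 .
\label{xstar}
\end{equation}
It is attained, for either sign of $\lambda$, at $|l|=1$ and $|k|=k_*\simeq1.2/\rho_c$. We take $L$ to be a multiple of $2\pi/k_*$, so that this mode is present. The stability bound below holds for every $L$.

Put $s=x_c/x_*$, and measure the distance from the vortex by
\begin{equation}
D^2=\|\dot\phi\|^2+\|\vec\nabla\phi\|^2+\|\vec E\|^2+\|\vec b\|^2 .
\end{equation}
Equations (\ref{F})--(\ref{xstar}) give $(1-s)D^2\le2F\le(1+s)D^2$. For $s<1$ the vortex is therefore the absolute minimum of the energy at given $\Phi$ and $Q$, unique up to a constant shift of $a$.

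For $s<1$ we also have $\|\dot\phi\|^2\le2F$. By Eq.~(\ref{balance}), $\dot F=-\int\dot\phi\,V'(a)$, so $\sqrt{2F}$ grows no faster than $\sqrt{\cal V}\sup|V'|$. It follows that
\begin{equation}
D(t)\le\sqrt{\frac{1+s}{1-s}}\;D(0)+\sqrt{\frac{\cal V}{1-s}}\;t\,\sup|V'|\qquad(x_c<x_*).
\label{nonlinear}
\end{equation}
This holds for any smooth solution of the nonlinear equations~(\ref{eom}), for as long as it exists, with no restriction on the size or symmetry of the disturbance.\footnote{A disturbance that changes the flux is covered by comparing it with the vortex of the new flux. That vortex exists because $J_1(x_c)\neq0$ for $0<x_c\le x_*$.} For a massless axion the bound is uniform in time. For a bounded force, $\sup|V'|\sim m_a^2f_a$, and fixed $s<1$, it shows that the magnetic structure survives for $t\ll B_c/(m_a^2f_a)$. This is much longer than $1/m_a$ when $B_c\gg m_af_a$.

For $V=0$ the same identity gives the ground state at every charge. At $s=1$ we still have $F\ge0$. Equality holds for the helical vortices $\vec B_0+\vec b_*$, where $\vec b_*$ is an eigenfield with $\lambda=-m$ and arbitrary amplitude. These are Taylor's helical states, here supported by the axion current. Since $\vec b_*$ has $l\neq0$, its potential is orthogonal to $\vec B_0$, and Eq.~(\ref{helicity}) gives
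\begin{equation}
Q=Q_0+\frac{\|\vec b_*\|^2}{2v}.
\label{helical}
\end{equation}
At fixed $\Phi$, the charge $Q_0$ is continuous in $v$ for $|v|\le x_*/(g\rho_c)$, and the two branches (\ref{helical}) extend its range to $\pm\infty$. Every pair $(\Phi,Q)$ thus has a straight or helical vortex as its ground state. The set of helical ground states is stable too: $F$ bounds every component except $\vec b_*$, and conservation of $Q$ then fixes $\|\vec b_*\|^2$ up to terms that vanish with $F$.

\section{Back reactions to axions}

For $x_c>x_*$ the functional $F$ is indefinite. This does not yet imply an instability. The axion and the photon are coupled through their velocities, and such couplings can stabilize a saddle, as they do for a spinning top. We now show that this never happens here, however strong the field.

Linearizing Eq.~(\ref{eom}) gives
\begin{equation}
\ddot\phi=-\Omega^2\phi-g\vec B_0\cdot\vec E,\qquad
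\dot{\vec E}=\curl\vec b+m\vec b+g\dot\phi\,\vec B_0,\qquad
\dot{\vec b}=-\curl\vec E,
\label{linear}
\end{equation}
where $\Omega^2=-\nabla^2+m_a^2$. For $m_a=0$ this is the exact linearization. For $m_a\neq0$ it is the approximation of Ref.~\cite{HL}, in which $\dot a$ and $V''=m_a^2$ are both held constant.

Differentiate the second equation in time and use the other two to remove $\ddot\phi$ and $\dot{\vec b}$. The pair $u=(\Omega\phi,\vec E)$ then obeys $\ddot u=-{\cal K}u$, with
\begin{equation}
{\cal K}=\begin{pmatrix}\Omega^2& g\,\Omega\,\vec B_0\cdot\\ g\vec B_0\,\Omega&\ \ {\rm curl}^2+m\,{\rm curl}+g^2\vec B_0\,\vec B_0\cdot\end{pmatrix}.
\label{K}
\end{equation}
With the conditions (\ref{wall}), ${\cal K}$ is the self-adjoint operator of the quadratic form
\begin{align}
\langle u,{\cal K}u\rangle&=\big\|\Omega^2\phi+g\vec B_0\cdot\vec E\big\|^2+{\cal M}[\vec E],\label{principle}\\
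{\cal M}[\vec E]&=\|\curl\vec E\|^2+m\langle\vec E,\curl\vec E\rangle=\big\|\curl\vec E+\tfrac m2\vec E\big\|^2-\tfrac{m^2}{4}\|\vec E\|^2 .\label{M}
\end{align}
All squared frequencies are therefore real. An eigenvector with eigenvalue $-\gamma^2<0$ gives a solution of Eq.~(\ref{linear}) proportional to $e^{\gamma t}$, with $\vec b=-\curl\vec E/\gamma$. The divergence of the second equation in (\ref{linear}) shows that this solution obeys the Gauss law.

The whole back reaction is contained in the first term of Eq.~(\ref{principle}). That term is a perfect square, and a suitable $\phi$ makes it vanish. To use this, fix the angular momentum $l$ and the axial wave number $k$, both of which are conserved. In this sector
\begin{equation}
\Omega^2\ge\sigma^2\equiv m_a^2+k^2+l^2/\rho_c^2 ,
\end{equation}
and we assume $\sigma>0$, which excludes only $l=k=m_a=0$.

The form ${\cal M}$ describes photons in a rigid axion background. The field $\curl\vec E$ ranges over all zero-flux fields. Expanding it as $\sum\vec c_\lambda$ and using Eq.~(\ref{helicity}), we find ${\cal M}=\sum(1+m/\lambda)\|\vec c_\lambda\|^2$. Hence ${\cal M}$ has exactly $n$ negative eigenvalues, where $n$ is the number of curl eigenvalues in the sector that lie strictly between $0$ and $-m$. Call them $-\bar\gamma_j^2$, with $\bar\gamma_1\ge\dots\ge\bar\gamma_n$.

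We claim that \emph{the coupled system has exactly $n$ growing modes in this sector, for every $B_c$ and $m_a$, and that their rates obey}
\begin{equation}
\frac{\bar\gamma_j^2}{1+g^2B_c^2/\sigma^2}\ \le\ \gamma_j^2\ \le\ \bar\gamma_j^2\ \le\ \frac{m^2}{4},\qquad j=1,\dots,n .
\label{twosided}
\end{equation}

For the upper bound, suppose that $\langle u,{\cal K}u\rangle\le-\gamma^2\|u\|^2$, with $\gamma>0$, on a subspace of dimension $j$. Every nonzero $u$ in it has $\vec E\neq0$ and ${\cal M}[\vec E]\le-\gamma^2\|\vec E\|^2$. These fields $\vec E$ span $j$ dimensions, so the min-max principle gives $j\le n$ and $\gamma\le\bar\gamma_j$. The last inequality in (\ref{twosided}) is read off from Eq.~(\ref{M}).

For the lower bound, let $\vec E$ range over the span of the first $j$ eigenvectors of ${\cal M}$, and choose
\begin{equation}
\phi=-g\,\Omega^{-2}(\vec B_0\cdot\vec E).
\end{equation}
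The square in Eq.~(\ref{principle}) vanishes, and $\|\Omega\phi\|\le gB_c\|\vec E\|/\sigma$. On this $j$-dimensional space we then have $\langle u,{\cal K}u\rangle\le-\bar\gamma_j^2\|u\|^2/(1+g^2B_c^2/\sigma^2)$. Min-max completes the proof.

For $x_c\le x_*$ we have ${\cal M}\ge0$ in every sector, and no mode grows exponentially. For $x_c>x_*$ the helical sector $|l|=1$, $|k|=k_*$ has $n\ge1$. \emph{The vortex therefore has a growing mode if and only if $x_c>x_*$.} A large flux can slow the instability but cannot stop it.

An explicit rate follows from the trial field
\begin{equation}
\vec E=\chi(\rho)\,\vec e,\qquad \chi=J_0(j_0\rho/\rho_c),\qquad \vec e=(\hat x+i\hat y)\,e^{-imz/2},
\label{trial}
\end{equation}
where $j_0\simeq2.405$ is the first zero of $J_0$. It has $l=1$ and $k=-m/2$, and we take the cylinder to admit this $k$. Since $\curl\vec e=-\frac m2\vec e$, we have $\curl\vec E+\frac m2\vec E=\vec\nabla\chi\times\vec e$. The squared norm of this field is $\frac12(j_0/\rho_c)^2\|\vec E\|^2$. For $x_c>\sqrt2\,j_0\simeq3.40$, Eqs.~(\ref{M}) and (\ref{twosided}) then give
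\begin{equation}
\gamma_1^2\ \ge\ \frac{m^2}{4}\;\frac{1-2j_0^2/x_c^2}{1+4g^2B_c^2/(m^2+4m_a^2)} .
\label{rate}
\end{equation}

Removing the wall does not help. In infinite space, extend the field (\ref{trial}) by zero, set $\phi=0$, and let $\rho_c\to\infty$. Because $\vec B_0$ decays away from the axis, $\|\vec B_0\cdot\vec E\|/\|\vec E\|\to0$. The bottom of the spectrum of ${\cal K}$ is then exactly $-m^2/4$. The unbounded vortex has disturbances growing at rates arbitrarily close to $|m|/2$, for every flux.

Ref.~\cite{HL} set aside the photon fluctuations because the Maxwell Lagrangian is quadratic. The form ${\cal M}$ is indeed quadratic, but for $x_c>x_*$ it is not positive.

\section{Bound states and radiation of photons}

We turn to massive axions in infinite space. The vortex (\ref{vortex}) is a superposition of plane waves with wave number $|m|$, so each interaction with it transfers very little momentum. A photon of energy $m_a$, on the other hand, has momentum $m_a$. We now turn this mismatch into bounds valid to all orders.

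Let $\vec B_0$ be any static field with $|\vec B_0|\le B_c$ whose Fourier transform vanishes for $p\equiv|\vec p\,|>\mu$. For the vortex $\mu=|m|$. Define
\begin{equation}
\epsilon=\frac{gB_c}{m_a},\qquad \eta=40\,\epsilon,\qquad N=\Big\lfloor\frac{m_a}{10\mu}\Big\rfloor ,
\end{equation}
and assume $\eta<1$ and $|m|\le\mu\le m_a/10$. In the derivations we set $m_a=1$.

We need one inequality, due to Davis and Kahan~\cite{DK}. Let $S$ and $T$ be self-adjoint. Suppose that the spectrum of $T$ lies in an interval $I=[c-r,c+r]$ and that the spectrum of $S$ is at distance at least $d$ from $I$. Then, for bounded $X$,
\begin{equation}
SX-XT=Y\quad\Longrightarrow\quad\|X\|\le\|Y\|/d .
\label{DK}
\end{equation}
Indeed, $X=(S-c)^{-1}[Y+X(T-c)]$ gives $\|X\|\le(\|Y\|+r\|X\|)/(r+d)$.

We apply this repeatedly in momentum space, in the spirit of Combes-Thomas estimates~\cite{CT}. Let $\chi_j$ project on the shell $|p-0.7|\le2\mu j$, and let $\chi_<$ and $\chi_>$ project on $p\le0.7$ and $p>0.7$. For $j\le N$ the shells lie in $0.5\le p\le0.9$, and $\chi_{N+1}$ lies in $p\le1.1$. Consider a self-adjoint operator $G=G_0+W$ and an interval $I$ with three properties:
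\begin{enumerate}
\item[(a)] $G_0$ conserves momentum, and for $0.5\le p\le0.9$ its eigenvalues are at distance at least $1/20$ from $I$;
\item[(b)] $W$ changes the momentum by at most $2\mu$;
\item[(c)] between states with $p\le1.1$, the norm of $W$ is at most $2\epsilon$.
\end{enumerate}
Let $P$ be the spectral projector of $G$ on $I$. By (b), $G_0\,\chi_jP-\chi_jP\,G=-\chi_jW\chi_{j+1}P$. By (a), (c) and Eq.~(\ref{DK}), $\|\chi_jP\|\le\eta\,\|\chi_{j+1}P\|$ for $j=1,\dots,N$. Hence
\begin{equation}
\|\chi_1P\|\le\eta^N .
\label{barrier}
\end{equation}
Slow and fast modes with frequencies in $I$ can communicate only by tunneling through $N$ forbidden shells.

\emph{Bound states.} Take $G={\cal K}$, let $W$ be the terms of Eq.~(\ref{K}) that contain $\vec B_0$, and choose $I=[0.95,\,1-\delta]$ with $0<\delta\le0.05$. For $0.5\le p\le0.9$ the free axion has $\omega^2\ge1.25$ and the free photon has $\omega^2\le p^2+|m|p\le0.9$, which gives (a). Property (b) holds because $W$ is at most quadratic in $\vec B_0$. Property (c) follows from $\epsilon\sqrt{1+1.1^2}+\epsilon^2<2\epsilon$.

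Now consider the truncated operator ${\cal K}_<=\chi_<{\cal K}\chi_<$. Its axion block is at least $1$, and its photon block is at most $0.49+0.07+\epsilon^2<0.6$. Let $\tau={\rm diag}(1,-1)$ and $0.6<z<1$. The off-diagonal blocks cancel in the real part of $\langle\tau u,({\cal K}_<-z)u\rangle$, so
\begin{equation}
{\rm Re}\,\langle\tau u,({\cal K}_<-z)u\rangle\ge\min(1-z,\,z-0.6)\,\|u\|^2 .
\end{equation}
Thus ${\cal K}_<$ has no spectrum in $(0.6,1)$, and its spectrum is at distance at least $\delta$ from $I$. By (b),
\begin{equation}
{\cal K}_<\,\chi_<P-\chi_<P\,{\cal K}=-\chi_<W\chi_>\chi_1P .
\end{equation}
Equations (\ref{DK}) and (\ref{barrier}) now give
\begin{equation}
\|\chi_<P\|\le\frac{2\epsilon\,\eta^N}{\delta}.
\label{nobound}
\end{equation}

In words, \emph{any fluctuation with $0.95\,m_a^2\le\omega^2\le(1-\delta)m_a^2$ has at most a fraction $2\epsilon\eta^N/\delta$ of its amplitude at momenta below $0.7m_a$.} By taking the adjoint, a slow wave packet has equally little weight at these frequencies, so resonances are excluded along with bound states. For the vortex the proof applies unchanged at fixed $k_z$.

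The physical reason is level repulsion. A slow axion mixes with photons that lie below it in frequency, and they push it up. The attraction found in Ref.~\cite{HL} comes from letting $\vec B$ follow $\dot a$ instantaneously. That requires $\omega\ll|m|$, whereas the modes in question have $\omega\simeq m_a\gg|m|$.

\emph{Radiation.} As in the decay calculation of Ref.~\cite{HL}, we now treat $\vec B_0$ as an external field and let the photon propagate as in vacuum. That is, we use Eq.~(\ref{linear}) without the term $m\vec b$.\footnote{For dark matter, $\dot a$ oscillates about zero. The omitted term then drives stimulated two-photon decay, a separate process that does not need $\vec B_0$.} The vector $\Psi=(\Omega\phi,\dot\phi,\vec E,\vec b)$ obeys $i\dot\Psi=H\Psi$ with $H=H_0+W$ self-adjoint, and $\|\Psi\|^2$ is twice the conserved energy. The eigenvalues of $H_0$ are $\pm\sqrt{1+p^2}$ for the axion and $0,\pm p$ for the electromagnetic field. The term $W$ couples $\dot\phi$ to $\vec E$ through $g\vec B_0$, so $\|W\|\le\epsilon$.

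Normalize $\|\Psi(0)\|=1$. Let the axion part $\Psi_a$ of $\Psi(0)$ have momenta $p\le0.1$, and let the electromagnetic part have norm at most $\epsilon$. This allows $\vec E=g\phi\vec B_0$, $\vec b=0$, which satisfies the Gauss law. We bound the fraction $f_\gamma(t)$ of the energy that is electromagnetic.

Let $P_\pm$ be the spectral projectors of $H$ on $\pm[0.95,1.06]$, and put $P=P_++P_-$. Properties (a)--(c) hold for both intervals, since $\sqrt{1.25}>1.11$. Therefore $\|\chi_1P\|^2\le2\eta^{2N}$. The estimate has three steps.

First, almost all of the initial state lies in the range of $P$. Let $\Pi_\pm$ project on axions with $p\le0.1$ and positive or negative free frequency. These frequencies lie in $\pm[1,1.005]$. Apply Eq.~(\ref{DK}) to $X=(1-P_\pm)\Pi_\pm$, with $S=H$, $T=H_0$ and $d=1/20$. It gives $\|X\|\le20\epsilon$, and so $\|(1-P)\Psi_a\|\le20\sqrt2\,\epsilon$. The solution $\Psi'(t)=e^{-iHt}P\Psi_a$ then obeys
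\begin{equation}
\|\Psi(t)-\Psi'(t)\|\le30\,\epsilon\quad\text{for all }t,\qquad \|\chi_>\Psi'(0)\|^2\le800\,\epsilon^2 .
\label{step1}
\end{equation}

Second, $\Psi'$ contains few soft photons. Let $\Pi_\gamma$ project on electromagnetic fields with $p\le0.7$. Their free frequencies are at distance at least $1/4$ from both intervals. Equation~(\ref{DK}) gives $\|\Pi_\gamma P_\pm\|\le4\epsilon$, and hence
\begin{equation}
\|\Pi_\gamma\Psi'(t)\|^2\le32\,\epsilon^2 .
\label{step2}
\end{equation}

Third, energy can reach $p>0.7$ only through the shell $\chi_1$:
\begin{equation}
\frac{d}{dt}\|\chi_>\Psi'\|^2=2\,{\rm Im}\,\langle\chi_>\chi_1\Psi',\,W\chi_<\chi_1\Psi'\rangle\le\epsilon\,\|\chi_1\Psi'\|^2\le2\epsilon\,\eta^{2N}.
\label{step3}
\end{equation}

The electromagnetic part of $\Psi'$ has squared norm at most $\|\Pi_\gamma\Psi'\|^2+\|\chi_>\Psi'\|^2$. Equations (\ref{step1})--(\ref{step3}) thus give $f_\gamma\le2(30\epsilon)^2+2(832\epsilon^2+2\epsilon t\eta^{2N})$. Restoring $m_a$, we obtain for all $t\ge0$
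\begin{equation}
f_\gamma(t)\le\Big(\frac{60\,gB_c}{m_a}\Big)^2+\Gamma_{\max}\,t,\qquad
\Gamma_{\max}=4gB_c\Big(\frac{40\,gB_c}{m_a}\Big)^{2N}.
\label{conversion}
\end{equation}
The first term does not grow with time. The second replaces the rate $\frac\pi2gB_c$ of Ref.~\cite{HL}.

The conclusion does not depend on the exact Bessel profile. Let $\vec B_0$ be any static field with $|\vec B_0|\le B_c$ and $|\vec B_0(\vec x)-\vec B_0(\vec y)|\le B_c|\vec x-\vec y|/\ell$. A smoothly truncated vortex is an example. Take the normalized Dirichlet ground state of the ball $p\le\mu/2$, and let $\kappa(\vec x)$ be the squared modulus of its Fourier transform. Then $\kappa\ge0$, $\int\kappa=1$ and $\int\vec x^{\,2}\kappa=(2\pi/\mu)^2$.

The convolution $\kappa*\vec B_0$ is bounded by $B_c$ and contains only momenta $p\le\mu$, so Eq.~(\ref{conversion}) applies to it. It differs from $\vec B_0$ by at most $2\pi B_c/(\mu\ell)$. By Duhamel's formula the two unitary evolutions differ in norm by at most $2\pi gB_ct/(\mu\ell)$. Choosing $\mu=m_a/20$, so that $N=2$, we find
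\begin{equation}
\sqrt{f_\gamma(t)}\le60\,\epsilon+2\eta^2\sqrt{gB_ct}+40\pi\,\epsilon\,\frac t\ell .
\label{lipschitz}
\end{equation}

\section{Applications and conclusions}

We use the benchmark of Ref.~\cite{HL}: $g=10^{-14}\,{\rm GeV}^{-1}$, $m_a=1\,\mu$eV, $B_c=10\,\mu$G and $|m|^{-1}=250\,$pc. In Heaviside-Lorentz units,
\begin{equation}
gB_c\simeq2\times10^{-30}\,{\rm eV},\qquad \epsilon\simeq2\times10^{-24},\qquad N\simeq4\times10^{18}.
\end{equation}

Suppose first that $\dot a$ is truly constant, as it is for a massless rotating axion~\cite{kination}. A confined vortex with these values of $m$ and $B_c$ is stable up to a radius $x_*/|m|\simeq780\,$pc. Within this radius its axial field reverses at most once. For a much wider vortex, Eqs.~(\ref{twosided}) and (\ref{rate}) fix the $e$-folding time of the instability at about $2/|m|\simeq1600$ years.

For dark matter, $\dot a$ changes sign about $10^{19}$ times while light crosses the core. We therefore regard the galactic field as given and apply the results of the previous section. The ground state proposed in Ref.~\cite{HL} has $\delta\sim10^{-10}$ and momenta of order $10^{-5}m_a$. Since $\eta^N<10^{-10^{19}}$, it is excluded by Eq.~(\ref{nobound}). Over the age of the universe, $t_0\simeq4\times10^{17}\,$s, Eq.~(\ref{conversion}) gives
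\begin{equation}
f_\gamma(t_0)<2\times10^{-44}.
\end{equation}
For a general field of the same strength with $\ell\le1\,$kpc, Eq.~(\ref{lipschitz}) gives $f_\gamma(t_0)\lesssim10^{-24}({\rm pc}/\ell)^2$. This is about $10^{-9}$ even if the whole field varies over $10^6\,$km.

At fixed dark matter density and magnetic field, $\epsilon$ and $N$ depend on the axion only through $g/m_a$. This ratio is constant along the QCD axion line, so the same conclusion holds along it. Conversion in galactic vortices does not require $g<10^{-17}\,{\rm GeV}^{-1}$, and it does not force the QCD axion below $10^{-9}\,$eV.

Our results have the following limits. Equation~(\ref{nonlinear}) is an a priori bound, and we have not addressed the global regularity of solutions. Above the threshold we have established linear instability but have not followed its nonlinear development. Plasma effects, and conversion on magnetic turbulence at the scale $1/m_a$, lie outside the model.

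In summary, the magnetic axion vortex is nonlinearly stable when it is confined to $g_{a\gamma}|\dot a|\rho_c<x_*\simeq3.11$, and what protects it is the PQ charge together with the flux. Every wider vortex is unstable, however strong its field. A vortex of galactic size neither binds cold axions nor depletes them.

\end{document}
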